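\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\T}{\mathbf T}
\newcommand{\cP}{\mathcal P}
\newcommand{\Ez}{\mathsf E_0}
\newcommand{\Fz}{\mathsf F_0}
\newcommand{\En}{E_{\e_n,\eta_n}}
\newcommand{\Fn}{F_{\e_n,\eta_n}}
\DeclareMathOperator{\diam}{diam}

\title{Small Volume Fraction Limit of the Diblock Copolymer Problem:\\
A Short Proof by Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Choksi and Peletier on the
diffuse-interface Ohta--Kawasaki energy at small volume fraction in three dimensions. The theorem
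identifies two levels of $\Gamma$-convergence, a sum of energies of point particles followed by
their Coulomb interaction. The proof rests on three averages: over the level at which a function
is truncated, over the position of a grid, and over the level at which an interface is placed.
It does not assume the sharp-interface theorem, and it needs no concentration-compactness lemma
and no regularity theory. It also relaxes the conditions linking the interface width to the
particle size, and makes them all explicit.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The Functional}
The subject of this paper is the Ohta--Kawasaki energy \cite{OK} on the unit torus
$\T^3=\R^3/\Z^3$,
\begin{equation}\label{OK}
\mathcal E(u):=\e\int_{\T^3}|\nabla u|^2\,dx+\frac1\e\int_{\T^3}W(u)\,dx
+\gamma\,\|u-\bar u\|_{H^{-1}(\T^3)}^2,
\qquad W(u):=u^2(1-u)^2,
\end{equation}
where $\bar u$ is the mean of $u$. It describes a diblock copolymer melt, with $u$ the local
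proportion of one of the two monomers. The first two terms charge for interfaces, of width $\e$,
between the phases $u=0$ and $u=1$. The third charges for large domains. We consider the regime
in which
\begin{itemize}
\item the mass of $u$ is of order $\eta^3$ and $\gamma=\eta^{-3}$, for a small parameter $\eta$;
\item $\e$ tends to zero faster than $\eta$.
\end{itemize}
The minority phase is then expected to form boundedly many \emph{particles} of diameter about
$\eta$.

\subsection{The Expansion of Choksi and Peletier}
Choksi and Peletier \cite{CP2} proved that in this regime $\eta^{-2}\mathcal E$ has the expansion
$\Ez+\eta\,\Fz+o(\eta)$ in the sense of $\Gamma$-convergence. Here $\Ez$ sees only the masses of
the particles, and $\Fz$ is their Coulomb interaction.

Their proof is a reduction to the sharp-interface theorem of \cite{CP1}. That theorem is obtained
from Lions' second concentration-compactness lemma, a truncation that separates a set into
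components, a second-moment bound for the components, and the concavity of the particle energy at
small mass. The reduction uses truncation at a level set for the lower bound, and an adaptation
of a construction of Otto and Viehmann \cite{OV} for the upper bound. Later work on related
sharp-interface problems \cite{ABCT,ABLW} also isolates the particles by concentration arguments.

We prove the whole theorem from textbook facts on sets of finite perimeter. There are three
ingredients.
\begin{itemize}
\item \emph{A good grid} (Lemma~\ref{grid}). A set can be cut into cubes of side $R$ at a cost of
only $O(R^{-2})$ in perimeter. This is less than the Coulomb interaction $1/R$ across the same
distance. Consequently one grid serves for both lower bounds, with nothing discarded and no need
to locate the particles first. The same estimate shows that the particles have optimal shapes.
\item \emph{A good level set} (Lemma~\ref{level}) turns a function into a set.
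\item \emph{A good profile} (Lemma~\ref{profile}) turns an arbitrary set into a function.
\end{itemize}
The last two lemmas control the $L^1$ distance between function and set with an arbitrarily large
coefficient. That term pays for all changes in the mass and in the nonlocal energy.

Section~\ref{notation} fixes notation and Section~\ref{statement} states the theorem.
Section~\ref{sharp} contains three lemmas about sets, and Section~\ref{mainproof} completes the
proof. Section~\ref{discussion} discusses the particle problem and the origins of the arguments.

\section{Definitions and notation}\label{notation}

We write $\T_L:=\R^3/L\Z^3$, and on any torus $|x|$ is the distance from $x$ to the origin. The
zero-mean Green's function of $-\Delta$ on $\T^3$ has the form
\[
G(x)=\frac1{4\pi|x|}+g(x),\qquad g\in C(\T^3),
\]
and $\|v-\bar v\|_{H^{-1}(\T^3)}^2=\iint G(x-x')v(x)v(x')\,dx\,dx'\ge0$. The arrow $\weak$ denotes
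weak-$*$ convergence of measures on $\T^3$. We put
\[
w(t):=\sqrt{W(t)}=|t(1-t)|,\qquad \sigma:=2\int_0^1w(t)\,dt .
\]
Constants $C$ are universal in Lemmas~\ref{e0}, \ref{grid} and~\ref{profile}. In arguments about
a sequence they may depend on the sequence, but not on $n$.

The volume and perimeter of a set $A$ in $\R^3$ or $\T_L$ are $|A|$ and $P(A)$. A \emph{grid of
mesh $R$} is a translate of the standard partition into cubes $Q$ of side $R$. We use the coarea
formula, the isoperimetric and Sobolev inequalities, and compactness and lower semicontinuity
in $BV$. We also use the following standard facts on cutting and slicing; see \cite{AFP,Maggi}.
For almost every grid of a given mesh and almost every $r>0$,
\begin{align}
\sum_QP(A\cap Q)&=P(A)+2\mathcal H^2\Bigl(A\cap\bigcup_Q\partial Q\Bigr),\label{cut}\\
P(A\cap B_r)+P(A\setminus B_r)&=P(A)+2\mathcal H^2(A\cap\partial B_r),
\qquad P(A\cap B_r)\le P(A),\label{cutball}
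\end{align}
the second line being for $A\subset\R^3$ of finite volume. Finally, the two-dimensional
perimeters of the slices $A\cap\{y_1=t\}$ have integral in $t$ at most $P(A)$.

\section{Rescalings and Statement of the Result}\label{statement}

In the variable $v=u/\eta^3\in H^1(\T^3)$, the energy $\eta^{-2}\mathcal E$ is
\[
E_{\e,\eta}(v):=\e\eta^4\int_{\T^3}|\nabla v|^2\,dx
+\frac{\eta^4}{\e}\int_{\T^3}v^2(1-\eta^3v)^2\,dx+\eta\,\|v-\bar v\|_{H^{-1}(\T^3)}^2 .
\]
The energy of a particle of mass $m\ge0$ is
\[
e_0(m):=\inf\{J(A):A\subset\R^3,\ |A|=m\},\qquad
J(A):=\sigma P(A)+\int_A\int_A\frac{dy\,dy'}{4\pi|y-y'|},
\]
and the first-order limit is
\[
\Ez(v):=\begin{cases}
\sum_{i=1}^\infty e_0(m^i)&\text{if }v=\sum_{i=1}^\infty m^i\delta_{x^i},\ m^i\ge0,\
x^i\text{ distinct},\\
\infty&\text{otherwise}.
\end{cases}
\]
At the next order we consider, for $\int v\geq0$,
\[
F_{\e,\eta}(v):=\frac1\eta\Bigl[E_{\e,\eta}(v)-e_0\Bigl(\int_{\T^3}v\Bigr)\Bigr].
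\]
Let $\mathcal M$ consist of the families $\{m^i\}$ such that $\sum_ie_0(m^i)=e_0(\sum_im^i)$ and
each infimum $e_0(m^i)$ is attained. The second-order limit is
\[
\Fz(v):=g(0)\sum_i(m^i)^2+\sum_{i\ne j}m^im^jG(x^i-x^j)
\]
if $v=\sum_{i=1}^Nm^i\delta_{x^i}$ with $x^i$ distinct and $\{m^i\}\in\mathcal M$, and
$\Fz(v):=\infty$ otherwise.

\begin{theorem}\label{main}
Let $\e_n,\eta_n>0$ tend to zero.
\begin{itemize}
\item (Condition 1: compactness and lower bounds) Suppose that $\e_n=o(\eta_n^4)$ and that the
masses $\int v_n$ and the energies $\En(v_n)$ are bounded. Then along a subsequence
$v_n\weak v_0$, where $v_0$ is a countable sum of nonnegative point masses, and
\begin{equation}\label{lb1}
\liminf_{n\to\infty}\En(v_n)\ge\Ez(v_0).
\end{equation}
Suppose further that $\e_n=o(\eta_n^5)$, that $\int v_n\to M>0$, and that $\Fn(v_n)$ is bounded
above. Then $v_0$ minimizes $\Ez$ among measures of mass $M$, and
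\begin{equation}\label{lb2}
\liminf_{n\to\infty}\Fn(v_n)\ge\Fz(v_0).
\end{equation}
\item (Condition 2: upper bounds) Suppose that $\e_n=o(\eta_n)$ and $\Ez(v_0)<\infty$. Then some
sequence $v_n\weak v_0$ satisfies
\begin{equation}\label{ub1}
\limsup_{n\to\infty}\En(v_n)\le\Ez(v_0).
\end{equation}
If $\e_n=o(\eta_n^3)$, it can be chosen to satisfy also
\begin{equation}\label{ub2}
\limsup_{n\to\infty}\Fn(v_n)\le\Fz(v_0).
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
\textbf{The relation between $\e$ and $\eta$.}
Theorem~\ref{main} contains \cite[Theorem~3.1]{CP2}. There the lower bounds are stated for
$\e_n=o(\eta_n^{4+\zeta})$, with $\zeta>0$ for \eqref{lb1} and $\zeta\ge1$ for \eqref{lb2}. The
upper bounds are stated for $\e_n\le C_1(\eta_n)$ and $\e_n\le C_2(\eta_n)$, with unspecified
functions $C_1,C_2$. By Condition~2 one may take $C_1(\eta)=\eta^2$ and $C_2(\eta)=\eta^4$, and
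each upper bound holds whenever the corresponding lower bound does. The hypothesis
$\e_n=o(\eta_n^4)$ cannot be weakened: as observed in \cite{CP2}, a constant $v$ has energy of
order $\eta^4/\e$.
\end{remark}

\begin{remark}
\textbf{Conventions.}
In \cite{CP2} the mass is fixed at $M>0$ from the outset, so our hypotheses on $\int v_n$ hold.
Some such hypothesis is needed, since $v\equiv\eta^{-3}$ has zero energy. As in \cite{CP2},
recovery sequences have the prescribed mass in the limit. The ``countable support'' of $v_0$ in
\cite{CP2} has to mean that $v_0$ is carried by a countable set, since the atoms can be dense.
Finally, our $W$ is the potential in the rescaled energy of \cite{CP2}; the expression
$u^2(1-u^2)$, which also appears there, is a misprint.
\end{remark}

For the proof we magnify so that particles have unit size. Put
\[
L:=1/\eta,\qquad \tau:=\e/\eta,\qquad u(y):=\eta^3v(\eta y)\quad\text{for }y\in\T_L .
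\]
Then $\int_{\T_L}u=\int_{\T^3}v$ and $E_{\e,\eta}(v)=\cP_\tau(u)+D_\eta(u)$, where
\[
\cP_\tau(u):=\int_{\T_L}\Bigl(\tau|\nabla u|^2+\frac{W(u)}\tau\Bigr),\qquad
D_\eta(u):=\int_{\T_L}u\,(K*u)\ge0,\qquad K(y):=\frac1{4\pi|y|}+\eta\, g(\eta y).
\]
For $A\subset\T_L$ we write $J_\eta(A):=\sigma P(A)+D_\eta(\chi_A)$.

If $\eta\le1$ and $0\le f\le1$, then $\|K*f\|_\infty\le C(1+\|f\|_1)$, as one sees by treating
$|y|<1$ and $|y|\ge1$ separately. Since $D_\eta(u-\chi_A)\ge0$, we have
\[
D_\eta(u)-D_\eta(\chi_A)=\int(u-\chi_A)\,K*(u+\chi_A)\ge2\int(u-\chi_A)\,K*\chi_A .
\]
Therefore
\begin{align}
D_\eta(u)&\ge D_\eta(\chi_A)-C(1+|A|)\,\|u-\chi_A\|_1&&\text{for all }u,\label{Dlow}\\
D_\eta(u)&\le D_\eta(\chi_A)+C(1+|A|+\|u\|_1)\,\|u-\chi_A\|_1&&\text{if }0\le u\le1.\label{Dup}
\end{align}

\section{Three lemmas for sharp interfaces}\label{sharp}

We begin with the elementary properties of $e_0$.

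\begin{lemma}\label{e0}
\begin{enumerate}
\item[(i)] The function $e_0$ is continuous, and $c_0m^{2/3}\le e_0(m)\le C(m^{2/3}+m^{5/3})$
with $c_0>0$. For $M>0$ and $m\ge0$,
\begin{equation}\label{lip}
e_0(M)-e_0(m)\le\frac{5e_0(M)}{3M}\,|M-m| .
\end{equation}
\item[(ii)] The infimum $e_0(m)$ may be taken over bounded sets, and
$e_0(\sum_im^i)\le\sum_ie_0(m^i)$ for every summable sequence $m^i\geq0$.
\item[(iii)] If equality holds in (ii), only finitely many $m^i$ are nonzero. Every set attaining
an infimum $e_0(M)$ is bounded, up to a null set.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The two bounds come from the isoperimetric inequality and from testing with a ball. A
dilation that multiplies volume by $t$ multiplies the two terms of $J$ by $t^{2/3}$ and
$t^{5/3}$. So $e_0$ is nondecreasing, and $e_0(m)\ge(m/M)^{5/3}e_0(M)$ for $m\le M$. This gives
\eqref{lip} and continuity.

(ii) By \eqref{cutball}, $J(A\cap B_r)\le J(A)$, and a dilation with ratio tending to $1$ as
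$r\to\infty$ restores the volume. Placing bounded sets far apart gives subadditivity for finite
sums, and continuity extends it to series.

(iii) Let $M>0$. By (i) there is $m_0\in(0,M)$ such that
\begin{equation}\label{split}
e_0(m)+e_0(M-m)\ge e_0(M)+\tfrac12c_0m^{2/3}\qquad\text{for }0\le m\le m_0 .
\end{equation}
If $\sum_im^i=M$ and $\sum_ie_0(m^i)=e_0(M)$, then (ii) gives $e_0(m^i)+e_0(M-m^i)\le e_0(M)$.
So each nonzero $m^i$ exceeds $m_0$.

If $A$ attains $e_0(M)$, put $m(r):=|A\setminus B_r|$. By \eqref{cutball} and \eqref{split}, for
almost every large $r$,
\[
e_0(M)-2\sigma m'(r)\ge J(A\cap B_r)+J(A\setminus B_r)\ge e_0(M)+\tfrac12c_0m(r)^{2/3}.
\]
Thus $(m^{1/3})'\le-c_0/(12\sigma)$ as long as $m>0$, and $m$ vanishes at a finite radius.
\end{proof}

The next lemma is the main tool.

\begin{lemma}\label{grid}
Let $A$ have finite volume and perimeter. Suppose that $A\subset\R^3$ and $R>0$, or that
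$A\subset\T_L$ with $L\ge1$ and $L/R\in\{2,3,\dots\}$. Then some grid of mesh $R$ satisfies
\[
\sum_QP(A\cap Q)\le P(A)+\frac{C\,(P(A)+|A|)^2}{R^2}.
\]
\end{lemma}

\begin{proof}
Let $a(t)$ be the area of $A\cap\{y_1=t\}$. The Sobolev inequality
$\|f\|_2\le C(\int|Df|+\|f\|_1)$ holds on $\R^2$ and, by scaling, on every square two-torus of
side $L\ge1$ with a fixed constant. Apply it to the slices of $\chi_A$ and integrate:
\[
\int_0^R\sum_j\sqrt{a(t+jR)}\,dt=\int\sqrt{a(t)}\,dt\le C(P(A)+|A|).
\]
Here $j$ runs over $\Z$, or over $\Z$ modulo $L/R$. Hence, for a set of $t$ of positive measure,
\[
\sum_ja(t+jR)\le\Bigl(\sum_j\sqrt{a(t+jR)}\Bigr)^2\le\frac{C(P(A)+|A|)^2}{R^2}.
\]
Choose the shifts in the other two directions in the same way, and use \eqref{cut}.
\end{proof}

\begin{lemma}\label{attain}
Let $A_n\subset\R^3$ be bounded sets with $|A_n|\to m>0$, and put
$\kappa_n:=J(A_n)-e_0(|A_n|)$. If $\kappa_n\diam A_n\to0$, then the infimum $e_0(m)$ is attained.
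\end{lemma}

\begin{proof}
The diameters are bounded below, so $\kappa_n\to0$ and $P(A_n)\le C$. Lemma~\ref{grid} and the
isoperimetric inequality give, for each $n$, a grid of mesh $1$ with
$\sum_Q|A_n\cap Q|^{2/3}\le C$. After a translation, a cube with the largest value of
$|A_n\cap Q|$ contains the origin. Fix $\theta\in(0,1)$ and call $Q$ \emph{heavy} if
$|A_n\cap Q|\ge\theta$. The other cubes together contain at most $C\theta^{1/3}$ of the volume.

Suppose that two heavy cubes are at distance $d\ge1$. Then $d\le\diam A_n$, and their points are
at most $5d$ apart. Cut $A_n$ by Lemma~\ref{grid} with mesh $d/2$. No piece meets both heavy
cubes, so the Coulomb interaction between different pieces is at least $\theta^2/(10\pi d)$. By
subadditivity the energies $J$ of the pieces add up to at least $e_0(|A_n|)$. Hence
\[
\frac{\theta^2}{10\pi d}\le\kappa_n+\frac C{d^2},
\qquad\text{and so}\qquad
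\frac{\theta^2}{10\pi}\le\kappa_n\diam A_n+\frac Cd .
\]
For large $n$ this forces $d\le C\theta^{-2}$. We conclude that
$\limsup_n|A_n\setminus B_{C\theta^{-2}}|\le C\theta^{1/3}$ for every $\theta$. By compactness in
$BV$, a subsequence of $\chi_{A_n}$ converges in $L^1(\R^3)$ to some $\chi_A$ with $|A|=m$. Lower
semicontinuity of the perimeter and Fatou's lemma give $J(A)\le\lim J(A_n)=e_0(m)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{mainproof}

Two lemmas connect $\cP_\tau$ with the perimeter, one in each direction.

\begin{lemma}\label{level}
Let $\lambda,\tau>0$ with $2\lambda\tau<\sigma$. For every $u\in H^1(\T_L)$ there is a set
$A\subset\T_L$ such that
\[
(\sigma-2\lambda\tau)\bigl(P(A)+\lambda\|u-\chi_A\|_1\bigr)\le\cP_\tau(u)+\lambda^2\tau L^3 .
\]
\end{lemma}

\begin{proof}
Put $s:=\lambda\tau$ and $\rho:=2(w-s)_+$. Since $W=(w-s)^2+2sw-s^2$, we have
\[
\tau|\nabla u|^2+\frac{W(u)}\tau+\lambda^2\tau\ge\rho(u)|\nabla u|+2\lambda w(u).
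\]
For $0<t<1$ let $A_t:=\{u>t\}$. Checking the cases $u\le t$ and $u>t$ gives
$w(t)|u-\chi_{A_t}|\le w(u)$, and hence $\rho(t)|u-\chi_{A_t}|\le2w(u)$. By the coarea formula,
\[
\cP_\tau(u)+\lambda^2\tau L^3\ge\int_0^1\rho(t)\bigl(P(A_t)+\lambda\|u-\chi_{A_t}\|_1\bigr)\,dt .
\]
As $\int_0^1\rho\ge\sigma-2s$, one of the sets $A_t$ will do.
\end{proof}

\begin{lemma}\label{profile}
Let $\lambda\ge1$ and $0<\tau\le1$. For every $A\subset\T_L$ of finite perimeter there is
$u\in H^1(\T_L;[0,1])$ such that
\[
\cP_\tau(u)+\lambda\|u-\chi_A\|_1\le\bigl(\sigma+C\lambda\sqrt\tau\bigr)P(A).
\]
\end{lemma}

\begin{proof}
If $P(A)=0$, take $u=\chi_A$. Otherwise let $h:=\sqrt\tau$ and $k(y):=e^{-|y|/h}/(8\pi h^3)$, a
probability density on $\R^3$ with $|\nabla k|=k/h$ and $\int|y|k=3h$. Regard $\chi_A$ as periodic
on $\R^3$, and set $f:=k*\chi_A\in[0,1]$ and $p:=k*|D\chi_A|>0$. These functions are periodic and
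Lipschitz, and
\[
|\nabla f|\le p,\qquad|\nabla p|\le p/h,\qquad\int_{\T_L}p=P(A),\qquad\|f-\chi_A\|_1\le3hP(A).
\]
The profile $q(s):=1/(1+e^{-s})$ satisfies $q'=w(q)$, so that $2\int_\R q'^2=\sigma$. For $0<t<1$
define
\[
u_t:=q(s_t),\qquad s_t:=\frac{f-t}{\tau p}.
\]
Then $\tau\nabla s_t=(\nabla f-\tau s_t\nabla p)/p$, whence $\tau|\nabla s_t|\le1+h|s_t|$. It
follows that
\[
\tau|\nabla u_t|^2+\frac{W(u_t)}\tau\le\frac{q'(s_t)^2}\tau\bigl[1+(1+h|s_t|)^2\bigr],
\qquad|u_t-\chi_{\{f>t\}}|\le e^{-|s_t|}.
\]
Integrate in $t$ at a fixed point $y$, substituting $s=s_t$ and $|dt|=\tau p(y)\,ds$. Then
integrate in $y$. Since $q'$ decays exponentially, the result is
\[
\int_0^1\cP_\tau(u_t)\,dt\le(\sigma+Ch)P(A),\qquad
\int_0^1\|u_t-\chi_{\{f>t\}}\|_1\,dt\le2\tau P(A).
\]
Also $\int_0^1\|\chi_{\{f>t\}}-\chi_A\|_1\,dt=\|f-\chi_A\|_1\le3hP(A)$. So the claimed inequality
holds for $u_t$ on average, and therefore for some $t$.
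\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $L_n$, $\tau_n$ and $u_n$ be the magnified quantities of Section~\ref{statement}. We start
with Condition~1.

\medskip\noindent
\emph{Reduction to a single inequality.}
Let $\omega_n:=\eta_n$ if $\e_n=o(\eta_n^5)$, and $\omega_n:=1$ otherwise. Then
$\tau_nL_n^3=\e_n/\eta_n^4=o(\omega_n)$, so we can choose $\lambda_n\to\infty$ with
$\lambda_n^2\tau_nL_n^3=o(\omega_n)$. In particular $\lambda_n\tau_n=o(\omega_n)$. Let $A_n$ be
given by Lemma~\ref{level}, and put $r_n:=\|u_n-\chi_{A_n}\|_1$. Then $P(A_n)+\lambda_nr_n$ is
bounded. Hence $r_n\to0$, the volumes $|A_n|$ are bounded, and by \eqref{Dlow}
\[
\En(v_n)\ge J_{\eta_n}(A_n)+(\sigma\lambda_n-C)r_n-o(\omega_n).
\]

Cut $A_n$ by Lemma~\ref{grid} with mesh $R_n:=L_n/\lceil L_n^{1/3}\rceil\sim\eta_n^{-2/3}$. This
choice makes
\[
R_n^{-2}=o(\eta_n)\qquad\text{and}\qquad\eta_nR_n\to0 .
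\]
List the pieces $A_n^1,A_n^2,\dots$ in order of decreasing volume $m_n^i$, continuing with empty
sets. Since $R_n\le L_n/2$, each piece is isometric to a subset of $\R^3$, so $J(A_n^i)$ is
defined. Let $\mu_n^i$ be the image on $\T^3$ of $\chi_{A_n^i}\,dy$ under $y\mapsto\eta_ny$, and
let $\mu_n:=\sum_i\mu_n^i$. Then $\|v_n-\mu_n\|_{L^1(\T^3)}=r_n$. Splitting $K$ into its two
terms, we obtain
\begin{equation}\label{master}
\En(v_n)\ge\sum_iJ(A_n^i)+\eta_n\Bigl(I_n+\iint g(x-x')\,d\mu_n\,d\mu_n\Bigr)
+(\sigma\lambda_n-C)r_n-o(\omega_n),
\end{equation}
where
\[
I_n:=\sum_{i\ne j}\iint\frac{d\mu_n^i(x)\,d\mu_n^j(x')}{4\pi|x-x'|}\ge0 .
\]

\medskip\noindent
\emph{Compactness and the first lower bound.}
By \eqref{master},
\[
c_0\sum_i(m_n^i)^{2/3}\le\sum_ie_0(m_n^i)\le\En(v_n)+o(1)\le C .
\]
The volumes are ordered, so $m_n^i\le Ci^{-3/2}$. Each $\mu_n^i$ lives on a cube of side
$\eta_nR_n\to0$. Along a diagonal subsequence, for every $i$, the masses $m_n^i$ converge to some
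$m^i$ and these cubes converge to some point $x^i$. Since $i^{-3/2}$ is summable, dominated
convergence shows that $\mu_n$, and with it $v_n$, converges to $v_0:=\sum_im^i\delta_{x^i}$. Some
of the $x^i$ may coincide, but by subadditivity and Fatou's lemma
\begin{equation}\label{fatou}
\Ez(v_0)\le\sum_ie_0(m^i)\le\liminf_{n\to\infty}\sum_ie_0(m_n^i)\le\liminf_{n\to\infty}\En(v_n).
\end{equation}
This proves \eqref{lb1}.

\medskip\noindent
\emph{The second lower bound.}
Now $\omega_n=\eta_n$ and $\int v_n\to M>0$. By \eqref{lip}, $e_0(\int v_n)\le e_0(|A_n|)+Cr_n$.
The error $Cr_n$ is absorbed by $\sigma\lambda_nr_n$, so \eqref{master} gives
\begin{equation}\label{second}
\Fn(v_n)\ge\frac{X_n}{\eta_n}+I_n+\iint g(x-x')\,dv_0\,dv_0-o(1),
\end{equation}
where
\[
X_n:=\sum_i\bigl[J(A_n^i)-e_0(m_n^i)\bigr]+\Bigl[\sum_ie_0(m_n^i)-e_0(|A_n|)\Bigr].
\]
Every bracket is nonnegative, and $\Fn(v_n)$ is bounded above. Hence every bracket is
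$O(\eta_n)$, and $I_n$ is bounded. This has three consequences.
\begin{itemize}
\item Since $\eta_n\diam A_n^i\le\sqrt3\,\eta_nR_n\to0$, Lemma~\ref{attain} shows that $e_0(m^i)$
is attained whenever $m^i>0$.
\item The last bracket tends to zero, so subadditivity and \eqref{fatou} give
\[
e_0(M)\le\Ez(v_0)\le\sum_ie_0(m^i)\le e_0(M).
\]
The first inequality holds for every measure of mass $M$, so $v_0$ is a minimizer. Moreover
$\{m^i\}\in\mathcal M$, and only finitely many $m^i$ are nonzero by Lemma~\ref{e0}(iii). We
discard the others.
\item By Fatou's lemma, $\sum_{i\ne j}m^im^j/(4\pi|x^i-x^j|)\le\liminf_nI_n<\infty$. In particular
the $x^i$ are distinct.
\end{itemize}
Dropping $X_n$ from \eqref{second}, we conclude that
\[
\liminf_{n\to\infty}\Fn(v_n)\ge\sum_{i\ne j}\frac{m^im^j}{4\pi|x^i-x^j|}
+\sum_{i,j}m^im^jg(x^i-x^j)=\Fz(v_0).
\]

\medskip\noindent
\emph{The upper bounds.}
Let $v_0=\sum_im^i\delta_{x^i}$, with distinct $x^i$, have mass $M$ and finite energy $\Ez(v_0)$.
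If $M=0$, take $v_n=0$. Otherwise fix $N$ and bounded sets $Z^i\subset\R^3$ with $|Z^i|=m^i$, and
put
\[
A_n:=\bigcup_{i\le N}\bigl(x^i/\eta_n+Z^i\bigr)\subset\T_{L_n}.
\]
For large $n$ the $N$ sets are a positive distance apart. The image $\mu_n$ of $\chi_{A_n}\,dy$ on
$\T^3$ converges to $\sum_{i\le N}m^i\delta_{x^i}$. Since $g$ is continuous, and $G$ is continuous
away from the origin,
\begin{equation}\label{trial}
J_{\eta_n}(A_n)=\sum_{i\le N}J(Z^i)
+\eta_n\Bigl(g(0)\sum_{i\le N}(m^i)^2+\sum_{\substack{i,j\le N\\i\ne j}}m^im^jG(x^i-x^j)\Bigr)
+o(\eta_n).
\end{equation}
If $\Fz(v_0)<\infty$, we include all the atoms and let each $Z^i$ be a minimizer, which is bounded
by Lemma~\ref{e0}(iii). Then $\Ez(v_0)=e_0(M)$, and \eqref{trial} reads
\begin{equation}\label{trial2}
J_{\eta_n}(A_n)=e_0(M)+\eta_n\Fz(v_0)+o(\eta_n).
\end{equation}
If $\Fz(v_0)=\infty$, we take $J(Z^i)\le e_0(m^i)+N^{-2}$ by Lemma~\ref{e0}(ii), and let
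$N\to\infty$ slowly with $n$. In both cases $\mu_n\weak v_0$ and
$\limsup_nJ_{\eta_n}(A_n)\le\Ez(v_0)$. In particular $P(A_n)$ is bounded.

This time let $\omega_n:=\eta_n$ if $\e_n=o(\eta_n^3)$, and $\omega_n:=1$ otherwise. Then
$\sqrt{\tau_n}=o(\omega_n)$, so we can choose $\lambda_n\to\infty$ with
$\lambda_n\sqrt{\tau_n}=o(\omega_n)$. Let $u_n$ be given by Lemma~\ref{profile}, and let $v_n$ be
the corresponding function on $\T^3$. Then $r_n:=\|u_n-\chi_{A_n}\|_1\le C/\lambda_n\to0$, so
$v_n\weak v_0$. By \eqref{Dup},
\[
\En(v_n)+(\lambda_n-C)r_n\le J_{\eta_n}(A_n)+o(\omega_n),
\]
which proves \eqref{ub1}. For \eqref{ub2} we may assume that $\Fz(v_0)<\infty$. Then $|A_n|=M$, so
$e_0(\int v_n)\ge e_0(M)-Cr_n$ by \eqref{lip}. The error $Cr_n$ is again absorbed by
$\lambda_nr_n$, and \eqref{trial2} gives $\Fn(v_n)\le\Fz(v_0)+o(1)$.
\end{proof}

\section{Discussion and related work}\label{discussion}

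Up to scaling, the problem defining $e_0$ is Gamow's liquid drop problem. It was conjectured in
\cite{CP2} that its minimizers are balls up to a critical mass and do not exist beyond it. Chodosh
and Gianocca \cite{CG} have recently proved this. Their theorem describes which masses are
attained, but our proof does not use it. Nor would it replace Lemma~\ref{attain}, whose task is to
show that a bound on $F_{\e,\eta}$ excludes particles of non-attained mass.

The limit functionals, the trial sets in \eqref{trial}, and the plan of passing between diffuse
and sharp interfaces are those of Choksi and Peletier \cite{CP1,CP2}. Most of Lemma~\ref{e0} is in
\cite{CP1}. The boundedness of minimizers is known \cite{KM,LO}, and we gave the usual argument.
Lemma~\ref{attain} makes rigorous the scaling argument of \cite[Section~4]{CP1}, that splitting
over a distance $o(1/\eta)$ costs much more than $\eta$.

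Ordering cubes by volume and using the isoperimetric inequality to prevent loss of mass is a known
device; see \cite{GN,NO}. Frank, Killip and Nam \cite{FKN} averaged over planar cuts in the liquid
drop model. The ingredients of Lemma~\ref{grid} are classical too. The observation that shortens
the proof is that averaging the \emph{square root} of the cross-section makes the cost of a cut
negligible at second order. The iterated extraction of particles in \cite{ABCT}, which is based on
the compactness results of Frank and Lieb \cite{FL} and is carried out there for minimizers of a
problem with confinement, is then unnecessary.

Lemma~\ref{level} is the coarea argument of Modica and Mortola \cite{MM}, also used in \cite{CP2},
with the linear term $2\lambda w(u)$ first split off from the potential. Lemma~\ref{profile} is a
form, with an explicit rate, of the approximation result that \cite{CP2} draws from \cite{OV}. Its
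proof combines the one-dimensional optimal profile with the standard approximation of a set by
level sets of its mollification. We are not aware of earlier appearances of these two lemmas in
the present form. The two-dimensional analogue sketched in \cite[Section~7]{CP2} is a separate
result and is not treated here.

\end{document}
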